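# The Stefanov–Uhlmann source theorem from one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov and Uhlmann proved that one boundary measurement determines the factor $F$ of a source $a(t,x)F(x)$ in the wave equation, in sharp time, in any region swept out by strictly convex hypersurfaces. Their proof quotes Hörmander's Carleman estimate and Tataru's unique continuation theorem. We give a short proof that quotes neither: everything follows from one integration by parts. The new step is that a short average in time contracts approximate solutions in the Carleman norm. This gives the required form of Tataru's theorem in about a page, without pseudodifferential operators or complex analysis. We also show by an example that a restriction used implicitly in the original proof must be part of the statement.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary, and let
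$$P=\partial_t^2-\Delta_g+P_1(x,\partial_x),$$
where $g$ is a Riemannian metric and $P_1$ has order at most one. The coefficients are smooth on $\overline\Omega$, and we extend them smoothly to $\mathbb R^n$. Lengths of curves are measured in $g$. Let $\Gamma\subset\partial\Omega$ be relatively open, let $\tau:\Gamma\to(0,T]$ be continuous, and put
$$\mathcal G=\{(t,y):\ y\in\Gamma,\ |t|<\tau(y)\}.$$

Let $\Sigma_s$, $s_1\le s\le s_2$, be compact smooth hypersurfaces, called *leaves*, in a domain $\Omega_1\supset\overline\Omega$. Each leaf divides $\Omega_1$ into two open sides, $\Sigma_s^{\rm int}$ and $\Sigma_s^{\rm ext}$. We assume that the family is continuous: the sets $\{(s,x):x\in\Sigma_s^{\rm int}\}$ and $\{(s,x):x\in\Sigma_s^{\rm ext}\}$ are open in $[s_1,s_2]\times\Omega_1$.

A leaf is *strictly convex* at $x_0$ if its exterior side is locally $\{r>0\}$, where
$$r(x_0)=0,\qquad dr(x_0)\ne0,\qquad \nabla_g^2r>0\ \text{ on }\ker dr(x_0).\tag{1}$$

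**Theorem 1** ([SU, Theorem 2.3]). *Let $F\in L^2(\Omega)$, let $\partial_t^ja\in C([-T,T]\times\overline\Omega)$ for $j\le2$, and let $u\in H^3((-T,T);H^1(\Omega))$ satisfy*
$$Pu=aF\ \text{ in }(-T,T)\times\Omega,\qquad u|_{t=0}=0,\qquad u=\partial_\nu u=0\ \text{ on }\mathcal G.$$
*Assume that $\operatorname{supp}F\subset\Sigma_{s_1}^{\rm int}$, and that for every $s$ and every $x\in\Sigma_s\cap\overline\Omega$:*

- *(a) $a(0,x)\neq0$ if $x\in\operatorname{supp}F$;*
- *(b) $\Sigma_s$ is strictly convex at $x$;*
- *(c) $x\in\Omega\cup\Gamma$;*
- *(d) some piecewise smooth curve starts at $x$, runs in $\overline\Omega$ to a point $y\in\Gamma$, and leaves $\overline\Omega$ there. Its length from $x$ to $y$, possibly zero, is less than $\tau(y)$. After its starting point, the curve lies in $\Sigma_s^{\rm ext}$.*

*Then $\operatorname{supp}F\cap\Sigma_s=\emptyset$ for every $s$.*

This is the main uniqueness theorem of [SU], whose results we number as in the arXiv version. We have made explicit four things that the proof there uses.

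1. The coefficients of $P$ do not depend on $t$. The original proof commutes $\partial_t$ with $P$ and applies Tataru's theorem.
2. The data are given for both signs of $t$, as in [SU, Theorem 2.2], although $\mathcal G$ is printed there with $0<t<\tau$. For the even solutions in the applications this makes no difference. In general both signs are needed: consider $u=k(x+t)-k(x)$, with $k$ a bump near the right end of an interval.
3. Continuity of the family includes continuity of the two sides. In [SU] continuity is phrased with the Hausdorff distance and used in the form above.
4. The curve in (d) stays outside the leaf. Without this clause, (d) is the printed condition $\operatorname{dist}(x,y)<\tau(y)$. The original proof uses the equation $Pu=0$ along the curve, and this is known only outside the leaf. **Without the clause the theorem is false**, as Section 7 shows.

### Previous proofs

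The proof in [SU] has five ingredients:

- Hörmander's Carleman estimate for strongly pseudoconvex weights [H1, Chapter 28];
- a uniqueness theorem of Bukhgeim–Klibanov type for a general weight ([BK], [I, Theorem 8.2.2]);
- an approximation lemma for domains with corners;
- Tataru's theorem [T], with its propagation along curves;
- layer stripping in boundary normal coordinates.

The same scheme of a Carleman step followed by Tataru's theorem is still used in recent work, for example [PR]. Huang, Imanuvilov and Yamamoto [HIY] simplified the Bukhgeim–Klibanov argument by removing its cutoffs. They start from a quoted Carleman estimate with one global weight, and do not obtain Theorem 1.

The deepest ingredient is Tataru's theorem, which is responsible for the sharp time. It followed work of Robbiano [R] and was extended in [RZ, H2]. The most accessible proof I know is in the lectures of Laurent and Léautaud [LL]; see also [FO] for the flat metric. It establishes a second Carleman estimate, containing the nonlocal multiplier $e^{-\varepsilon D_t^2/2\lambda}$, and then removes the multiplier by complex analysis.

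### What is new

We prove Theorem 1 from a single local inequality, Lemma 2, which we also prove.

The main novelty is the proof of Proposition 4, which derives Tataru's theorem for $P$ from that inequality by repeated averaging in time. The averages commute with $P$ and preserve compact support, so no second Carleman estimate is needed. To my knowledge this argument is new.

We also treat the source at just one point, where a leaf touches $\operatorname{supp}F$. This removes the general-weight theorem, the corner lemma and the normal coordinates. A reader who grants the theorems of Hörmander and Tataru, as [SU] does, needs only the proofs in Sections 3 and 5.

The other ingredients are classical. The identity behind Lemma 2 is the usual multiplier identity; compare [FO, Section 2.1]. Allowing an error term $\|\partial_tw\|$ in it, and ending with a Laplace transform in one variable, are ideas from Tataru's method. Controlling $F$ by the solution at $t=0$ is the idea of [BK], here in the form used in [I, SU]. Iterated box averages are familiar from Ehrenpreis's cutoff functions [H1, Sections 1.3–1.4]. The series in Section 4 is Phragmén's [Y, Section VI.5]. The touching argument in Corollary 5 is standard for viscosity solutions.

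## 2. The inequality

Write $z=(t,x)$ and $\mathbf g=-dt^2+g$. Gradients, Hessians and spacetime integrals refer to $\mathbf g$, and $\Box=-\partial_t^2+\Delta_g$. We write $\partial w$ for the collection of all first derivatives of $w$, and $\|\cdot\|$ for the $L^2$ norm. A smooth real function $\psi$ is *noncharacteristic* at a point if $\mathbf g(\nabla\psi,\nabla\psi)\ne0$ there. Constants never depend on the large parameter $\lambda$.

**Lemma 2.** *Let $\psi$ vanish and be noncharacteristic at $z_0$. Suppose that, for some $\mu\in\mathbb R$ and $\kappa\ge0$,*
$$\nabla^2\psi+\mu\,\mathbf g+\kappa\,dt^2>0\quad\text{on }\ker d\psi(z_0).\tag{2}$$
*Fix $M>0$ large, and put $\phi=\psi+M\psi^2$ and $\|f\|_\lambda=\|e^{\lambda\phi}f\|$. Then there are a ball $U$ about $z_0$ and constants $C,\lambda_0$ such that*
$$\|\partial w\|+\lambda\|w\|\le C\lambda^{-1/2}\|Pv\|_\lambda+C\kappa\|w_t\|,\qquad w=e^{\lambda\phi}v,\tag{3}$$
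*for all $\lambda\ge\lambda_0$ and all $v\in H^1$ with compact support in $U$ and $Pv\in L^2$.*

*Proof.* By Friedrichs' lemma on mollifiers, we may assume $v\in C_c^\infty(U)$. Put $X=\nabla\phi$ and $q=\mathbf g(X,X)$. Choose the constant $m$ so that the function $\tilde\mu=m-\frac12\Box\phi$ equals $\mu$ at $z_0$.

At $z_0$ we have $X=\nabla\psi$, $\nabla^2\phi=\nabla^2\psi+2M\,d\psi\otimes d\psi$ and $d\psi(X)=q\neq0$. Hence, for large $M$,
$$\nabla^2\phi+\tilde\mu\,\mathbf g+\kappa\,dt^2>0,\qquad \nabla^2\phi(X,X)-\tilde\mu q>0\tag{4}$$
at $z_0$, and therefore uniformly on a small ball $U$.

Set
$$Zw=Xw+mw,\qquad Lw=\Box w+\lambda^2qw-2\lambda Zw.$$
Since $e^{\lambda\phi}\Box v=\Box w+\lambda^2qw-2\lambda Xw-\lambda(\Box\phi)w$, we have
$$\|Lw\|\le\|Pv\|_\lambda+C(\|\partial w\|+\lambda\|w\|).\tag{5}$$

For real $w$, integrate by parts, using $\operatorname{div}X=\Box\phi$, $Xq=2\nabla^2\phi(X,X)$ and
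$$\mathbf g(\nabla w,\nabla Xw)=\nabla^2\phi(\nabla w,\nabla w)+\tfrac12X\big(\mathbf g(\nabla w,\nabla w)\big).$$
The result is
$$
\begin{aligned}
-\int\Box w\,Zw&=\int(\nabla^2\phi+\tilde\mu\,\mathbf g)(\nabla w,\nabla w),\\
-\int\lambda^2qw\,Zw&=\lambda^2\int\big(\nabla^2\phi(X,X)-\tilde\mu q\big)w^2.
\end{aligned}
$$
The sum of the left sides is $-\int(Lw+2\lambda Zw)Zw\le\|Lw\|^2/(8\lambda)$. So (4) gives
$$\|\partial w\|^2+\lambda^2\|w\|^2\le C\lambda^{-1}\|Lw\|^2+C\kappa\|w_t\|^2.$$
This also holds for complex $w$, because $L$ is real. Insert (5) and absorb its last term for large $\lambda$. ∎

We shall always shrink $U$ so that $2M|\psi|<1$. Then $\phi$ is an increasing function of $\psi$ and has the same sign as $\psi$.

Both applications use the same cutoff. Suppose that $f\in H^1(U)$ and that $\psi<0$ on $\operatorname{supp}f\setminus\{z_0\}$. Let $\chi\in C_c^\infty(U)$ equal $1$ near $z_0$. Then $[P,\chi]f$ is supported in a compact subset of $\{\phi<0\}$. So, for some $\delta>0$,
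$$\|\chi f\|_\lambda\le C,\qquad\|[P,\chi]f\|_\lambda\le Ce^{-\delta\lambda}.\tag{6}$$

## 3. The source at a convex point

**Proposition 3.** *Let $r$ satisfy (1). Suppose that, near $z_0=(0,x_0)$, we have $u\in H^3_tH^1_x$, $F\in L^2$, and*
$$Pu=aF,\qquad u|_{t=0}=0,\qquad u=0\ \text{ where }r>0.$$
*Suppose also that $a$, $a_t$, $a_{tt}$ and $1/a(0,\cdot)$ are bounded there. Then $F=0$ near $x_0$.*

*Proof.* Put $\psi=r(x)-\varepsilon|z-z_0|^2$, with the Euclidean norm. This function is noncharacteristic at $z_0$, and at that point
$$\nabla^2\psi-3\varepsilon\mathbf g=\varepsilon\,dt^2+\big(\nabla_g^2r-2\varepsilon\,dx^2-3\varepsilon g\big).$$
For small $\varepsilon>0$, condition (2) therefore holds with $\kappa=0$.

Take $\chi=\chi_0(t)\chi_1(x)$ with $0\le\chi_j\le1$, and put $v=\chi u_{tt}$ and $w=e^{\lambda\phi}v$. Then
$$Pv=\chi a_{tt}F+[P,\chi]u_{tt}.$$
The equation at $t=0$ reads $u_{tt}(0,\cdot)=a(0,\cdot)F$. For fixed $x$, both $\phi$ and $\chi$ are largest at $t=0$. Hence
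$$|e^{\lambda\phi}\chi a_{tt}F|\le C|w(0,x)|\le C\int|w_t(t',x)|\,dt'.$$
Now (3) and (6) give $\|w_t\|\le C\lambda^{-1/2}(\|w_t\|+e^{-\delta\lambda})$. For large $\lambda$ it follows that
$$\big\|e^{\lambda\phi(0,\cdot)}\chi_1a(0,\cdot)F\big\|=\|w(0,\cdot)\|\le C\|w_t\|\le Ce^{-\delta\lambda}.$$
Letting $\lambda\to\infty$, we get $\chi_1F=0$ where $\phi(0,\cdot)>-\delta$. ∎

## 4. Tataru's theorem by averaging

**Proposition 4** (Tataru). *Let $\psi$ vanish and be noncharacteristic at $z_0$. Suppose that, near $z_0$, we have $u\in H^1$, $Pu=0$, and $u=0$ where $\psi>0$. Then $u=0$ near $z_0$.*

*Proof.* After subtracting $|z-z_0|^2$ from $\psi$, we have $\psi<0$ on $\operatorname{supp}u\setminus\{z_0\}$. Put $\beta=\psi_t(z_0)$. If $\beta\ne0$, the surface $\{\psi=0\}$ is locally a graph over $x$. In that case we change the defining function so that
$$\psi=\beta t+\rho(x).$$

Condition (2) holds with $\mu$ large and $\kappa=2\mu$, because $\mathbf g+2\,dt^2$ is positive definite. Put $D=\partial_t+\lambda\beta$. In (3) we have
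$$w_t=e^{\lambda\phi}Dv+\lambda(\phi_t-\beta)w.$$
Since $\phi_t(z_0)=\beta$, the last term can be absorbed if $U$ is small. Thus
$$\lambda\|f\|_\lambda\le C_0\big(\|Pf\|_\lambda+\|Df\|_\lambda\big)\tag{7}$$
for all $f\in H^1$ with compact support in $U$ and $Pf\in L^2$. Put $\ell=e^2C_0$. Shrink $U$ again, which does not affect $C_0$, so that $|\phi_t-\beta|\le1/\ell$ on $U$.

**Step 1: one average.** Let $h=\ell/\lambda$, and define
$$J_\sigma f(t,x)=e^{\lambda\beta\sigma}f(t+\sigma,x),\qquad Af=\frac1{2h}\int_{-h}^hJ_\sigma f\,d\sigma.$$
The operator $A$ commutes with $P$. Since $DJ_\sigma=\partial_\sigma J_\sigma$, we also have $DA=(J_h-J_{-h})/(2h)$.

Suppose that all time translates of $\operatorname{supp}f$ by at most $h$ lie in $U$. For $|\sigma|\le h$, the bound $\lambda|\phi(t,x)+\beta\sigma-\phi(t+\sigma,x)|\le1$ gives $\|J_\sigma f\|_\lambda\le e\|f\|_\lambda$. Therefore
$$\|Af\|_\lambda\le e\|f\|_\lambda,\qquad\|DAf\|_\lambda\le\frac{e\lambda}{\ell}\|f\|_\lambda.$$
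Applying (7) to $Af$, with $\lambda\ge eC_0$, we obtain the contraction
$$\boxed{\ \|Af\|_\lambda\le e^{-1}\|f\|_\lambda+\|Pf\|_\lambda.\ }\tag{8}$$

**Step 2: iteration.** Let $v=\chi u$. By (6), $\|v\|_\lambda\le C$ and $\|Pv\|_\lambda\le Ce^{-\delta\lambda}$. Fix $0<\gamma\le\delta/2$ such that $\gamma\ell$ is less than the Euclidean distance from $\operatorname{supp}\chi$ to $\partial U$. Let $N=\lfloor\gamma\lambda\rfloor$.

Since $Nh\le\gamma\ell$, we may apply (8) to $A^jv$ for $0\le j<N$. Using $\|PA^jv\|_\lambda=\|A^jPv\|_\lambda\le e^j\|Pv\|_\lambda$, we find that for all large $\lambda$
$$\|A^Nv\|_\lambda\le e^{-N}\|v\|_\lambda+e^N\|Pv\|_\lambda\le Ce^{-\gamma\lambda}.\tag{9}$$

**Step 3: removing the averages.** Suppose first that $\beta=0$. Then $A^N$ is convolution in $t$ with a probability density of mean zero and variance $Nh^2/3$. The variance tends to zero as $\lambda\to\infty$, so $A^Nv\to v$ in $L^2$. By (9), $v=0$ where $\phi>-\gamma/2$.

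Suppose next that $\psi=\beta t+\rho(x)$ with $\beta\neq0$. Then $e^{\lambda\psi}J_\sigma f$ is a time translate of $e^{\lambda\psi}f$, so
$$I_\lambda(x):=\int e^{\lambda\psi}v\,dt=\int e^{\lambda\psi}A^Nv\,dt.$$
Since $\psi\le\phi$, (9) gives $\|I_\lambda\|\le Ce^{-\gamma\lambda}$ for all large $\lambda$. For $\alpha<\gamma$, the exponential series gives
$$\int\Big(1-\exp\big(-e^{\lambda(\psi+\alpha)}\big)\Big)v\,dt=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,e^{k\lambda\alpha}I_{k\lambda}.$$
Let $\lambda\to\infty$. The right side has $L^2$ norm $O(e^{-(\gamma-\alpha)\lambda})$. By dominated convergence, the left side tends in $L^2$ to $\int_{\{\psi>-\alpha\}}v\,dt$.

For almost every $x$, this last integral therefore vanishes for all rational $\alpha<\gamma$, and by continuity for all $\alpha<\gamma$. Differentiating in $\alpha$ gives $v=0$ where $\psi>-\gamma$.

In both cases $u=0$ near $z_0$. ∎

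## 5. Proof of Theorem 1

Extend $u$ and $F$ by zero, and $a$ by $1$, for $x\notin\overline\Omega$. Because the Cauchy data vanish, $u$ keeps its regularity and satisfies $Pu=aF$ near every point of $\mathcal G$. Define
$$\theta(x)=\inf\{|t|:(t,x)\in\operatorname{supp}u\}.$$
In particular, $\theta=\infty$ outside $\overline\Omega$. We use Proposition 4 through the following consequence.

**Corollary 5.** *Let $O$ be open, and suppose that $u\in H^1_{\rm loc}$ and $Pu=0$ in $(-b,b)\times O$. Then $\theta_b=\min(\theta,b)$ changes along any curve in $O$ by at most the length of that curve.*

*Proof.* Fix $p\in O$ and put $\varrho=\operatorname{dist}(p,\cdot)$. Take $R$ so small that the ball $\{\varrho\le R\}$ is compact in $O$ and $\varrho$ is smooth on it away from $p$. We claim that
$$\theta_b(x)\ge\theta_b(p)-\varrho(x)\qquad\text{when }\varrho(x)<R.$$

Otherwise $|t|+\varrho(x)<\theta_b(p)$ at some point of $\operatorname{supp}u$ with $\varrho(x)<R$. For small $\varepsilon>0$, the function
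$$\Psi=\sqrt{t^2+\varepsilon^2}+\varrho+\frac{\varepsilon}{R-\varrho}$$
is then less than $\theta_b(p)$ at that point. Its sublevel sets at levels below $b$ are compact in $(-b,b)\times\{\varrho<R\}$. So $\Psi$ attains its minimum over $\operatorname{supp}u$ in this cylinder, at a point $z_0=(t_0,x_0)$.

We have $|t_0|<\theta(p)$, so $x_0\ne p$. Thus $\Psi$ is smooth near $z_0$, with $|\Psi_t|<1<|d_x\Psi|_g$. Proposition 4 with $\psi=\Psi(z_0)-\Psi$ gives $z_0\notin\operatorname{supp}u$, a contradiction.

The radius $R$ can be chosen uniformly along a compact curve. Sum the claim over a fine subdivision of the curve, in each direction. ∎

Now let $\mathcal S$ be the set of $s$ for which $\operatorname{supp}F\subset\Sigma_s^{\rm int}$. It contains $s_1$, and it is open because $\operatorname{supp}F$ is compact. It suffices to show that $\mathcal S$ is closed.

Let $s\in\overline{\mathcal S}$ and put $E=\Sigma_s^{\rm ext}$. By continuity of the family, $\operatorname{supp}F$ does not meet $E$. Suppose, for a contradiction, that there is a point $x_0\in\operatorname{supp}F\cap\Sigma_s$.

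Take the curve from $x_0$ and the point $y$ given by (d). Choose $b_1<b<\tau(y)$ with $b_1$ larger than the length from $x_0$ to $y$. Let $B$ be a ball about $y$ such that $(-b,b)\times(B\cap\partial\Omega)\subset\mathcal G$. Then
$$Pu=0\quad\text{in }(-b,b)\times O,\qquad O=E\cap(\Omega\cup B).$$

Start the curve just after $x_0$ and stop it just after it leaves $\overline\Omega$. Then move it slightly by the flow of a vector field that points into $\Omega$ along $\partial\Omega$. The resulting curve lies in $O$, has length less than $b_1$, and ends outside $\overline\Omega$. By Corollary 5, there are therefore points of $E$ arbitrarily close to $x_0$ at which $\theta\ge b-b_1$.

By (c), there are a ball $B'$ about $x_0$ and a number $0<b'\le b-b_1$ such that $u$ is regular and $Pu=aF$ in $(-b',b')\times B'$. Since the leaf is smooth, any two points of $E$ close enough to $x_0$ are joined in $E\cap B'$ by a curve shorter than $b'/2$. A second use of Corollary 5 gives $\theta\ge b'/2$ at all such points.

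Thus $u$ vanishes on the exterior side of the leaf near $(0,x_0)$. By (a), (b) and Proposition 3, $F=0$ near $x_0$, a contradiction. Hence $s\in\mathcal S$, and Theorem 1 is proved. ∎

## 6. Consequences

**The collar theorem.** Suppose that $\operatorname{dist}(\cdot,\partial\Omega)$ is smooth in $\overline\Omega$ up to the value $T$, with strictly convex level sets. Take as leaves the level sets of the signed distance for $-\varepsilon\le s\le T-\varepsilon$, and let $\Gamma=\partial\Omega$ and $\tau=T$. The normal geodesics satisfy (d). So if $a(0,\cdot)\neq0$ on the collar $\{\operatorname{dist}(x,\partial\Omega)<T\}$, zero Cauchy data imply $F=0$ there. This is [SU, Theorem 2.2], with the same sharp time.

**Recovery of a speed.** Let $c$ and $\tilde c$ be smooth, positive, and equal to $1$ outside $\Omega$. Let $u$ solve $u_{tt}=c^2\Delta u$ in $\mathbb R^{1+n}$ with initial data $(f,0)$, and let $\tilde u$ be the corresponding solution for $\tilde c$. Take $f$ regular enough for Theorem 1, for instance $f\in H^k(\mathbb R^n)$ with $k>n/2+4$. Assume that:

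- $\Delta f\ne0$ on $\operatorname{supp}(\tilde c-c)$, and this support lies in $\Sigma_{s_1}^{\rm int}$;
- (b) and (d) hold for $g=c^{-2}dx^2$, $\Gamma=\partial\Omega$ and $\tau=T$;
- $u=\tilde u$ on $[0,T]\times\partial\Omega$.

Then $c=\tilde c$ on $\bigcup_s\Sigma_s$.

Indeed, $w=\tilde u-u$ is even in $t$, has zero initial data, and solves
$$(\partial_t^2-c^2\Delta)w=(\Delta\tilde u)(\tilde c^2-c^2).$$
Conservation of energy for the exterior Dirichlet problem gives $w=0$ outside $\Omega$ for $|t|\le T$. So Theorem 1 applies with $a=\Delta\tilde u$ and $F=\tilde c^2-c^2$.

This is [SU, Theorem 3.3], with the time condition read as in (d). It agrees with the printed condition whenever shortest paths from each leaf to $\partial\Omega$ stay outside that leaf. For other families I do not claim the printed version, which [SU] deduces from the statement refuted below. The stability estimates of [SU] use uniqueness as an input to a separate microlocal argument, and are not treated here.

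## 7. Why the curve must stay outside the leaf

This section is not used in the proof. The example has a second source, inside all the leaves, that absorbs the wave on its way to the nearest part of the boundary.

Let $n=2$, $P=\partial_t^2-\Delta$, $\tau=T=13$, and
$$\Omega=\Big\{\frac{x_1^2}{100^2}+\frac{(x_2-6)^2}{12^2}<1\Big\},\qquad \Sigma_s=\Big\{\frac{x_1^2}{20^2}+\frac{x_2^2}{(5-s)^2}=1\Big\},\quad0\le s\le2.$$
Take $\Gamma=\partial\Omega$. The leaves are strictly convex and lie in $\Omega$. Every point of $\overline\Omega$ is within distance $12<T$ of $\Gamma$.

Let $F_0$ be a smooth function whose support is the closed unit disc about $(0,3)$. Let $u_0$ solve $Pu_0=F_0$ in $\mathbb R^{1+2}$ with zero initial data. For $|t|\le13$, the function $u_0(t,\cdot)$ is supported in the disc of radius $14$ about $(0,3)$.

Choose a smooth $\zeta(x_2)$ equal to $0$ for $x_2\le-1$ and to $1$ for $x_2\ge1$, and put $u=\zeta u_0$. Then $u|_{t=0}=0$. For $|t|\le13$, $u$ is supported in $[-14,14]\times[-1,17]\subset\Omega$, so its Cauchy data vanish. Moreover,
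$$Pu=F_0+[P,\zeta]u_0,$$
and the last term is supported in the rectangle $Q=[-14,14]\times[-1,1]\subset\Sigma_2^{\rm int}$.

Choose $\eta\in C_c^\infty(\Sigma_2^{\rm int}\cap\{x_2<2\})$ equal to $1$ on $Q$, and set
$$F=F_0+\mathbf 1_Q,\qquad a=1-\eta+[P,\zeta]u_0.$$
Then $Pu=aF$, $a=1$ on every leaf, and $\operatorname{supp}F\subset\Sigma_0^{\rm int}$. All the printed hypotheses of [SU, Theorem 2.3] hold. Nevertheless $(0,3)\in\operatorname{supp}F\cap\Sigma_2$.
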